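\documentclass[aps,prd,preprint,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Direct photons from both ends of low mass strings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent The resonant $pp\to\gamma+{\rm jet}$ signal of TeV-scale open strings has been taken to be proportional to $\kappa^2$, where $\kappa$ is the mixing between hypercharge and baryon number. We show that the signal is present for every $\kappa$, including $\kappa=0$. A quark string emits photons from both ends. The two charges add at even Regge levels and subtract at odd ones. In the minimal D-brane model this multiplies the squared residue of $qg\to q\gamma$ at the first resonance by 4 for up quarks and by 16 for down quarks. At every level we obtain a lower bound on the photon signal, in terms of the dijet signal, that does not depend on the mixing, the compactification or the widths. We also express the first resonance in units of the excited quark benchmark used at the LHC. Assuming narrow resonances that decay through gauge interactions, and a $dg/ug$ luminosity ratio between 0.1 and 1, existing photon data then exclude $M_{\rm string}<6.0$~TeV in the minimal model and $M_{\rm string}<5.4$~TeV for any mixing. With 3000~fb$^{-1}$ we estimate a discovery reach of 7.0~TeV in the minimal model and up to 8.0~TeV in other standard embeddings. The previous estimate for this channel was 6.1~TeV.
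\end{abstract}

\maketitle

\section{General Idea}

The Large Hadron Collider (LHC) has now produced photon-jet pairs with invariant masses of several TeV. Neither CMS nor ATLAS finds a resonance among them~\cite{cms,atlas}. Both collaborations have turned these spectra into limits on excited quarks and quantum black holes. Here we work out what they imply for fundamental strings.

In D-brane models with large extra dimensions the string scale $M_s$ can lie in the TeV range~\cite{aadd}. Quarks and gluons then have Regge recurrences of mass $\sqrt n\,M_s$. Color comes from a $U(3)$ stack of branes, whose $U(1)$ boson enters the hypercharge boson with a coefficient $\kappa$. Anchordoqui, Goldberg, Nawata and Taylor observed that this mixing produces $gg\to g\gamma$ at the disk level~\cite{letter,agnt}. For $\kappa^2=0.02$ and 100~fb$^{-1}$ they found a $5\sigma$ reach of 2.3~TeV~\cite{agnt}. Later studies included $qg\to q\gamma$ and raised the reach to 5.0~TeV~\cite{review}, and then to 6.1~TeV with 3000~fb$^{-1}$~\cite{hadron}. In these analyses both subprocesses have rates proportional to $\kappa^2$; see Eqs.~(12) and (13) of Ref.~\cite{review}. The signal would then be small in the minimal model and absent in a model without mixing.

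A factor of $\kappa$ arises when the photon is emitted on the color stack. A quark, however, has only one end there. Its other end also carries electric charge, and emission from that end has the same $s$-channel poles, at the same order in the couplings. In this paper we add the two contributions. The charges on the second ends of the $u$ and $d$ strings differ by one unit, so no choice of $\kappa$ can cancel the sum for both flavors. As a result, {\em the photon signal has a lower bound that holds for every hypercharge embedding and at every Regge level.}

Several ingredients are known. The coupling of a photon to the two ends of a string goes back to Refs.~\cite{ends}. The disk amplitudes for a gauge boson on either stack were computed by L\"ust, Stieberger and Taylor~\cite{lst}. Sums over both ends occur in the toy model of Ref.~\cite{cpp} and in the study of light stringy states in Ref.~\cite{light}. Decays of quark recurrences into gauge bosons of the second stack are discussed in Refs.~\cite{carmi,hadron}. To our knowledge, the complete $\gamma+{\rm jet}$ resonance rate, the lower bound, and the resulting limits on $M_s$ are new.

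We work in the setting of Ref.~\cite{agnt}. The string is weakly coupled, spacetime is the product of four flat dimensions and an arbitrary internal space, and Standard Model (SM) masses are neglected relative to $M_s$. In Sec.~\ref{s2} we construct the amplitude. In Sec.~\ref{s3} we derive the bound, which needs no further assumption. In Sec.~\ref{s4} we add assumptions about widths and parton luminosities and compare with data. Section~\ref{s5} contains our conclusions and a discussion of $Z$ production. Three Appendices supply the remaining derivations. All numbers come from the displayed formulae and published inputs; we have run no simulation.

\section{The Complete String Amplitude}
\label{s2}

Electric charge is a combination of brane generators,
\begin{equation}
Q_{\rm em}=c\,Q_a+T_3+\sum_{i\neq a}c_i\,Q_i\ ,
\end{equation}
where $Q_a$ generates the $U(1)$ of the color stack $a$. A quark of charge $e_q$, stretched from $a$ to a second stack $b$, therefore carries
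\begin{equation}
c\quad\hbox{on the color end},\qquad e_q-c\quad\hbox{on the other end}.
\end{equation}
With $g$ the QCD coupling and $g_Y$ the hypercharge coupling, $|\kappa|=\sqrt6\,|c|\,g_Y/g$. The parameter $Q^2=\kappa^2\cos^2\theta_W/6$ of Ref.~\cite{agnt} obeys $g^2Q^2=e^2c^2$. The minimal $U(3)\times Sp(1)\times U(1)$ model has $c=1/6$~\cite{bp}. The models of Ref.~\cite{akt} have $c=-1/3$ or $2/3$. Other values, including $c=0$, occur in the general classification~\cite{adks}. We leave $c$ arbitrary.\footnote{A left-handed quark always ends on the weak stack. A right-handed quark may instead have both ends on the color stack, in the antisymmetric representation. Such a quark is to be left out of the sums below, which preserves all lower bounds. The minimal model has none.}

Consider $q(p)\,g(k)\to q(p')\,V(k')$, where $V$ is a gauge boson. In this section the parton invariants $s=(p+k)^2$, $t=(k-k')^2$ and $u=(p-k')^2$ are in units of $M_s^2$. Define
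\begin{equation}
V_t=\frac{\Gamma(1-s)\,\Gamma(1-u)}{\Gamma(1+t)}\ ,\qquad
V_u=V_t\big|_{t\leftrightarrow u}\ ,\qquad V_s=V_t\big|_{t\leftrightarrow s}\ .
\end{equation}
The disk amplitudes of Ref.~\cite{lst}, for $V$ on stack $a$ or on stack $b$, are
\begin{eqnarray}
{\cal M}_a&=&-2g^2H\left[\frac ut\,V_u\,T^VT^A+\frac st\,V_s\,T^AT^V\right],\label{ma}\\
{\cal M}_b&=&2g\,g_b\,H\,V_t\,T^AT^V\ .\label{mb}
\end{eqnarray}
Here $T^A$ and $T^V$ are the generators of the gluon and of $V$ acting on the quark. Helicities are conserved. The spinor factor $H$ is common to the two amplitudes, with $|H|^2=-s/u$ for total helicity $\pm\frac12$ and $|H|^2=-u/s$ for total helicity $\pm\frac32$. Neither amplitude depends on the compactification.

The relative sign matters, and it can be checked at low energy. There $V_s,V_t,V_u\to1$ and $-(s+u)/t=1$. For an abelian $V$, Eqs.~(\ref{ma}) and (\ref{mb}) then become the same Compton amplitude, each multiplied by the charge on its own end, as they must.

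For the photon we set $gT^V=ec$ in Eq.~(\ref{ma}) and $g_bT^V=e(e_q-c)$ in Eq.~(\ref{mb}). The sum is
\begin{equation}
{\cal M}(qg\to q\gamma)=2ge\,H\,T^AF_q\ ,\qquad
F_q=(e_q-c)\,V_t-c\ \frac{sV_s+uV_u}{t}\ .
\label{full}
\end{equation}
Let $G=\Gamma(1-s)\Gamma(1-t)\Gamma(1-u)$. The reflection formula gives $xV_x=G\sin(\pi x)/\pi$ for $x=s,t,u$, which is the four-point monodromy relation~\cite{plahte}. Since $s+t+u=0$,
\begin{equation}
sV_s+tV_t+uV_u=-\frac{4G}{\pi}\,\sin\frac{\pi s}2\,\sin\frac{\pi t}2\,\sin\frac{\pi u}2\ ,
\label{sines}
\end{equation}
and hence
\begin{equation}
F_q=V_t\left[e_q+2c\ \frac{\sin(\pi s/2)\,\sin(\pi u/2)}{\cos(\pi t/2)}\right].
\label{F}
\end{equation}
Averaging over initial spins and colors, we obtain
\begin{eqnarray}
|{\cal M}(qg\to q\gamma)|^2&=&-\frac13\,g^2e^2\ \frac{s^2+u^2}{su}\ |F_q|^2\ ,\label{sq}\\
|{\cal M}(q\bar q\to g\gamma)|^2&=&\frac89\,g^2e^2\ \frac{t^2+u^2}{tu}\ |F_q(s\leftrightarrow t)|^2\ .\label{ann}
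\end{eqnarray}
These are the SM expressions with $e_q$ replaced by $F_q$. Together with the $gg\to g\gamma$ amplitude of Ref.~\cite{agnt}, they give all of $pp\to\gamma+{\rm jet}$ at the disk level.

Near $s=n$,
\begin{equation}
V_t\simeq\frac{u(u+1)\cdots(u+n-1)}{(n-1)!\ (s-n)}\ .
\end{equation}
For even $n$ the second term in the bracket of Eq.~(\ref{F}) vanishes at the pole. For odd $n$ we have $\cos(\pi t/2)=-\sin(\pi n/2)\sin(\pi u/2)$, so that term equals $-2c$. Thus $F_q\simeq\xi_q^{(n)}V_t$, with the effective charge
\begin{equation}
\xi_q^{(n)}=(e_q-c)+(-1)^nc=
\begin{cases}e_q-2c\ ,&n\ {\rm odd},\\ e_q\ ,&n\ {\rm even}.\end{cases}
\label{xi}
\end{equation}
Appendix~I derives this rule independently from the world sheet.

At $n=1$, keeping only the color end replaces $\xi_q^2$ by $c^2$. Equation~(\ref{sq}) then reproduces the pole term in Eq.~(12) of Ref.~\cite{review}. Table~\ref{t1} compares the two coefficients.

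\begin{table}[h]
\caption{Squared effective charges at odd levels, and the coefficient $c^2$ obtained from the color end alone.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{lccc}
$c$&$\xi_u^2$&$\xi_d^2$&$c^2$\\ \hline
$1/6$ (minimal model)&$1/9$&$4/9$&$1/36$\\
$-1/3$&$16/9$&$1/9$&$1/9$\\
$2/3$&$4/9$&$25/9$&$4/9$\\
$0$ (no mixing)&$4/9$&$1/9$&$0$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{An Irreducible Photon Signal}
\label{s3}

A resonant cross section depends on widths as well as residues. The widths depend on which other states are light, and at higher levels many degenerate states can mix. This dependence drops out when photons are compared with jets.

As shown in Appendix~I, Eq.~(\ref{xi}) holds separately for each state at level $n$. The resonant parts of $qg\to q\gamma$ and $qg\to qg$ therefore contain the same function of energy and angle, whatever the widths and mixings. The couplings and color factors give
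\begin{equation}
d\sigma^{(n)}(qg\to q\gamma)=\frac{3\alpha}{4\alpha_s}\,\big[\xi_q^{(n)}\big]^2\ d\sigma^{(n)}(qg\to qg)\ .
\label{ratio}
\end{equation}
This holds at each point of phase space, so it survives convolution with parton distributions and any kinematic cuts.

Let $\sigma_u$ and $\sigma_d$ be the level-$n$ resonant $pp$ cross sections for $qg\to qg$ with up-type and down-type quarks, antiquarks included. The photon cuts are understood to act on the outgoing gluon. The $gg$ and $q\bar q$ initial states add incoherently, so
\begin{equation}
\sigma^{(n)}(pp\to\gamma+{\rm jet})\ \ge\ \frac{3\alpha}{4\alpha_s}\left(\xi_u^2\,\sigma_u+\xi_d^2\,\sigma_d\right).
\label{sum}
\end{equation}
Equation~(\ref{xi}) gives $\xi_u-\xi_d=1$ for all $c$ and $n$. Consequently
\begin{equation}
\xi_u^2\,\sigma_u+\xi_d^2\,\sigma_d=\frac{\sigma_u\sigma_d}{\sigma_u+\sigma_d}
+\frac{(\xi_u\sigma_u+\xi_d\sigma_d)^2}{\sigma_u+\sigma_d}\ .
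\label{square}
\end{equation}
We conclude that {\em at leading order, for every level, hypercharge embedding and compactification, and for arbitrary widths,}
\begin{equation}
\sigma^{(n)}(pp\to\gamma+{\rm jet})\ \ge\ \frac{3\alpha}{4\alpha_s}\ \frac{\sigma_u\,\sigma_d}{\sigma_u+\sigma_d}\ .
\label{bound}
\end{equation}
At odd levels the $qg$ contribution attains this value for $c=(2\sigma_u-\sigma_d)/[6(\sigma_u+\sigma_d)]$, so the bound on that contribution is sharp.

At even levels the signal is fixed completely. The $gg\to g\gamma$ amplitude is proportional to the combination (\ref{sines}), which has poles only at odd $n$~\cite{letter}. The $s$-channel poles of Eq.~(\ref{ann}) come from the same combination. Only $qg$ resonances remain, and when all quarks end on a second stack,
\begin{equation}
\sigma^{(n)}(pp\to\gamma+{\rm jet})=\frac{\alpha}{12\,\alpha_s}\,(4\sigma_u+\sigma_d)\qquad(n\ {\rm even}).
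\label{even}
\end{equation}

\section{Bump-Hunting with LHC Data}
\label{s4}

We now specialize to $n=1$ and restore the units of $s$. Each quark chirality $\chi=L,R$ has a $J=\frac12$ and a $J=\frac32$ recurrence. As in Ref.~\cite{widths}, we assume that they decay only into a quark and a gauge boson, and we neglect gauge boson masses. We include the bosons of both stacks. Appendix~II gives
\begin{equation}
\Gamma^J_\chi=\frac{a_\chi M_s}{2(2J+1)}\ ,\qquad a_\chi=\frac32\,\alpha_s+C_b\,\alpha_b\ ,
\label{width}
\end{equation}
where $\alpha_b=g_b^2/4\pi$ and $C_b$ is the Casimir of the quark on the second stack.

Let $z=\cos\theta$, with $\theta$ the angle between the gluon and the photon in the parton frame, and let $v=(1+z)/2$. We use the narrow-width approximation, as in Ref.~\cite{agnt}, which neglects interference with the continuum. Then
\begin{equation}
\frac{d\sigma}{dz}(qg\to q\gamma)=\frac{\pi^2\alpha\,\alpha_s}{3}\ \xi_q^2\ (v+2v^3)\ \delta(s-M_s^2)\sum_\chi\frac1{a_\chi}\ .
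\label{nwa}
\end{equation}

The LHC searches quote limits on a spin-$\frac12$ excited quark $q^*$ with magnetic couplings of strength $f$ and compositeness scale equal to its mass $M_*$~\cite{baur}. For this benchmark
\begin{equation}
\frac{d\sigma_*}{dz}=\frac{\pi^2\alpha\,\alpha_s}{3}\ e_q^2\ v\ \delta(s-M_*^2)\ \frac{f^2}{a_*}\ ,\qquad
a_*=\frac43\,\alpha_s+\frac34\,\alpha_2+\frac{\alpha_Y}{36}\ .
\label{star}
\end{equation}
The two signals have the same initial and final states. At equal masses the parton distributions therefore enter their ratio only through $r={\cal L}_{dg}/{\cal L}_{ug}$, the ratio of the $dg$ and $ug$ luminosities.

CMS requires $|\Delta\eta|<1.5$, that is $|z|<z_0=\tanh0.75=0.635$~\cite{cms}. For masses above 5.4~TeV the other rapidity cuts act only if a parton has momentum fraction above 0.82, a region we neglect. The accepted range is then symmetric in $z$. The even part of $v+2v^3$ is $\frac34(1+z^2)$, and that of $v$ is $\frac12$. The ratio of their integrals is $\frac32(1+z_0^2/3)=1.70$. The accepted string signal, in units of the $f=1$ benchmark, is thus at least
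\begin{equation}
K=1.70\ \rho\ \frac{(2-6c)^2+r\,(1+6c)^2}{4+r}\ ,\qquad \rho=\sum_\chi\frac{a_*}{a_\chi}\ .
\label{K}
\end{equation}
In the minimal model $\rho=1.98$. In a general model the right-handed quarks may end on branes whose couplings are unknown. We then keep only the left-handed quarks, which give $\rho\ge0.86$ for a weak stack $Sp(1)$ or $U(2)$.

Our only input on the proton is
\begin{equation}
0.1\le r\le1\ .
\label{r}
\end{equation}
At these masses the luminosities are dominated by quark momentum fractions around 0.5--0.6, whereas fitted values of $d/u$ fall to about 0.1 only as $x\to1$~\cite{cj}. Applying Eq.~(\ref{square}) to Eq.~(\ref{K}) gives
\begin{equation}
K\ \ge\ 1.46\ \frac{9r}{(1+r)(4+r)}\ \ge\ 0.29\qquad\hbox{for every }c\ .
\label{Kany}
\end{equation}
For the minimal model,
\begin{equation}
K=3.37\ \frac{1+4r}{4+r}\ \ge\ 1.15\ .
\label{Kmin}
\end{equation}
Both functions increase with $r$ in the range (\ref{r}). For $c=0$, $2/3$ and $-1/3$ the fraction in Eq.~(\ref{K}) is at least one, so $K\ge1.46$ with no condition on $r$.

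With 138~fb$^{-1}$ at 13~TeV, CMS excludes the benchmark at 95\% CL up to 6.0~TeV for $f=1$ and up to 5.4~TeV for $f=0.5$~\cite{cms}. ATLAS also obtains 6.0~TeV for $f=1$~\cite{atlas}. The two couplings correspond to $K=1$ and $K=1/4$. The string widths are between 1.4\% and 3.8\% of the mass, comparable to the 3.1\% of the $f=1$ benchmark. CMS finds that its mass resolution, about 3.3\%, dominates the line shape for $f\le1$, and rescales its own limits on that basis. We treat the string signal in the same way. It follows that {\em existing photon data exclude $M_s<6.0$~TeV in the minimal model, and $M_s<5.4$~TeV for any value of the mixing.}

Table~\ref{t2} collects these limits. Where $K$ is well above one, the entry 6.0~TeV is conservative. The cross section falls by a factor of about ten per TeV, so a 20\% change in $K$ moves a limit by roughly 0.1~TeV.

\begin{table}[h]
\caption{Lower bounds on $K$, the resulting limits on $M_s$, and the estimated discovery reach with 3000~fb$^{-1}$ at 14~TeV. The last row assumes that all quarks end on a second stack with $C_b\alpha_b\le\alpha_s/2$.}
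\label{t2}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Embedding&Chiralities kept&$K\ge$&Excluded below (TeV)&Reach (TeV)\\ \hline
any $c$&$L$&0.29&5.4&6.4\\
minimal model&$L,R$&1.15&6.0&7.0\\
$c=0$&$L$&1.46&6.0&7.1\\
$c=2/3$&$L$&2.3&6.0&7.3\\
$c=-1/3$&$L$&4.9&6.0&7.7\\
$c=-1/3$&$L,R$&9.5&6.0&8.0
\end{tabular}
\end{ruledtabular}
\end{table}

The last column is an estimate, obtained in Appendix~III by rescaling published sensitivities. It requires $S/\sqrt B\ge5$ and at least ten signal events. As a check, we apply the same procedure to the $qg$ amplitude and widths of Ref.~\cite{review}. They give $K=0.20$ at $c=1/6$ and $r=0.1$, and a reach of 6.1~TeV, which agrees with Ref.~\cite{hadron}.

\section{Concluding Discussion}
\label{s5}

We have completed the disk-level description of $pp\to\gamma+{\rm jet}$ by including emission from both ends of the quark string. The resonant rate is governed by the effective charge (\ref{xi}) rather than by $\kappa$, and it obeys the bound (\ref{bound}) at every Regge level. The photon channel therefore tests low mass strings without an assumption about how hypercharge is embedded. In particular, a model with no mixing, which had no signal in earlier treatments, is excluded below 6.0~TeV under the assumptions of Sec.~\ref{s4}.

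These limits concern the photon channel. The CMS dijet limit on string resonances, 7.9~TeV~\cite{dijet}, remains higher, and only the last row of Table~\ref{t2} reaches it. The photon rate carries additional information, since by Eq.~(\ref{ratio}) its ratio to the dijet rate measures how the quark's charge is divided between the two ends. That relation holds at any collider energy.

The second end also changes the comparison of photons with $Z$ bosons. In units of $e$, a transverse $Z$ couples to $(T_3-Q_{\rm em}\sin^2\theta_W)/(\sin\theta_W\cos\theta_W)$. Weak isospin resides entirely on the second end, so the analogue of Eq.~(\ref{xi}) is
\begin{equation}
\xi^{(n)}_{q,Z}=\frac{T_3-\xi_q^{(n)}\sin^2\theta_W}{\sin\theta_W\cos\theta_W}\ .
\end{equation}
Take the minimal model at $n=1$, with $\sin^2\theta_W\simeq1/4$ at the string scale. The ratio $\xi_{q,Z}^2/\xi_q^2$ is $25/3$ for $u_L$, $4/3$ for $d_L$, and $1/3$ for right-handed quarks. Weighting the chiralities by $1/a_\chi$ gives
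\begin{equation}
\left.\frac{\sigma(Z+{\rm jet})}{\sigma(\gamma+{\rm jet})}\right|_{qg}\simeq\frac{4.0+3.2\,r}{1+4r}\ ,
\end{equation}
which lies between 1.4 and 3.1 in the range (\ref{r}). The value $\tan^2\theta_W\simeq0.3$, proposed in Ref.~\cite{agnt} as a marker of D-brane models, is correct for gluon fusion. It does not extend to quark-gluon scattering, where a photon resonance comes with a larger $Z+{\rm jet}$ resonance.

\section*{Appendix I}

We derive Eqs.~(\ref{xi}) and (\ref{ratio}) on the strip $0\le\sigma\le\pi$, with the color end at $\sigma=0$. A quark and its fermionic excitations belong to the Ramond sector. The four flat directions obey Neumann conditions at both ends. At $\sigma=0$ and $\sigma=\pi$ the corresponding fields are
\begin{eqnarray}
X^\mu&=&x^\mu+2\alpha'p^\mu\tau+i\sqrt{2\alpha'}\sum_{m\ne0}\frac{\alpha_m^\mu}{m}\,e^{-im\tau}\cos m\sigma\ ,\nonumber\\
\psi^\mu&=&\sum_m d_m^\mu\,e^{-im\tau}\cos m\sigma\ ,
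\end{eqnarray}
with integer $m$ and $\alpha'=M_s^{-2}$. An endpoint couples to a gauge boson through its charge times
\begin{equation}
W(\sigma)=\big(\epsilon\cdot\partial_\tau X+\lambda\ k\cdot\psi\ \epsilon\cdot\psi\big)\,e^{ik\cdot X}\ .
\end{equation}
The constant $\lambda$ is fixed by world-sheet supersymmetry and is the same at both ends. As $k\to0$ the diagonal matrix elements of $W$ at either end reduce to $2\alpha'\epsilon\cdot p$, so the total charge is the sum of the endpoint charges.

Let $N$ be the level of the oscillators $\alpha_m^\mu$ and $d_m^\mu$, and let $P=(-1)^N$. Conjugation by $P$ multiplies each oscillator by $(-1)^m=\cos m\pi$. Therefore
\begin{equation}
W(\pi)=P\,W(0)\,P\ .
\end{equation}
The mass-shell condition is $\alpha'M^2=N+h$, where $h\ge0$ is the internal contribution. The quark has $N=h=0$. Let $\Psi$ be any physical state of the same string with $\alpha'M^2=n$. The operator $W$ does not act on the internal degrees of freedom. Only the $h=0$ component of $\Psi$ can thus contribute to $\langle q|W|\Psi\rangle$, and that component has $N=n$. Hence
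\begin{equation}
\langle q|W(\pi)|\Psi\rangle=(-1)^n\langle q|W(0)|\Psi\rangle\ .
\end{equation}
The photon vertex of $\Psi$ is then
\begin{equation}
e\,\langle q|\,c\,W(0)+(e_q-c)\,W(\pi)\,|\Psi\rangle=(-1)^n\,e\,\xi_q^{(n)}\,\langle q|W(0)|\Psi\rangle\ ,
\end{equation}
while its gluon vertex is $gT^B\langle q|W(0)|\Psi\rangle$. This confirms Eq.~(\ref{xi}).

Let $D_{\Psi'\Psi}(s)$ be the resummed propagator matrix of the level-$n$ states. It contains all widths and mixings, and it commutes with color. To leading order in the vertices the resonant amplitudes are
\begin{equation}
{\cal M}(qg\to qg)=g^2\,T^BT^A\,R\ ,\qquad
{\cal M}(qg\to q\gamma)=(-1)^n\,ge\,\xi_q^{(n)}\,T^A\,R\ ,
\end{equation}
with the same function
\begin{equation}
R\ \propto\ \sum_{\Psi,\Psi'}\langle q|W(0)|\Psi'\rangle\,D_{\Psi'\Psi}(s)\,\langle\Psi|W(0)|q\rangle\ .
\end{equation}
The color sums are ${\rm Tr}(T^AT^BT^BT^A)=16/3$ and ${\rm Tr}(T^AT^A)=4$. Their ratio gives Eq.~(\ref{ratio}).

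\section*{Appendix II}

At the first pole $F_q\simeq\xi_q\,u/(s-M_s^2)$ and $-u/s=v=\cos^2(\theta/2)$. Up to phases, the two helicity amplitudes in Eq.~(\ref{full}) become
\begin{equation}
{\cal M}^J=\frac{2ge\,\xi_q\,T^AM_s^2}{s-M_s^2}\ \cos^{2J}\frac\theta2\ ,\qquad J=\frac12\,,\ \frac32\ .
\label{MJ}
\end{equation}
The angular factor is $d^J_{JJ}(\theta)$, so each amplitude describes a single spin. Factorizing the residue gives a collinear decay amplitude ${\cal F}=\sqrt2\,M_s\,g_VT^V$ for a gauge boson of either stack. The partial width is $|{\cal F}|^2/[16\pi(2J+1)M_s]$~\cite{widths}. Summing over the $U(3)$ bosons, whose Casimir is $3/2$, and over the bosons of stack $b$ gives Eq.~(\ref{width}).

For $J=\frac32$ the color part of this width is half the value in Ref.~\cite{widths}, where the two final helicity configurations are assigned to one resonance. These configurations contain $q_L$ and $q_R$, which have different electroweak quantum numbers, so they belong to different resonances (see also Ref.~\cite{hk}). Using the larger width would replace 1.70 by 1.35 in Eq.~(\ref{K}).

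For one chirality and one spin, the square of Eq.~(\ref{MJ}) averaged over the 96 initial states is
\begin{equation}
|{\cal M}^J|^2=\frac{g^2e^2\xi_q^2}{6}\ \frac{M_s^4\,v^{2J}}{(s-M_s^2)^2+(M_s\Gamma^J_\chi)^2}\ .
\end{equation}
We use $d\sigma/dz=|{\cal M}|^2/(32\pi s)$ and replace the Breit-Wigner factor by $\pi\delta(s-M_s^2)/(M_s\Gamma^J_\chi)$. This yields
\begin{equation}
\frac{d\sigma^J_\chi}{dz}=\frac{\pi^2\alpha\,\alpha_s}{12}\ \xi_q^2\ \frac{M_s}{\Gamma^J_\chi}\ v^{2J}\,\delta(s-M_s^2)\ .
\label{one}
\end{equation}
Inserting $M_s/\Gamma_\chi^{1/2}=4/a_\chi$ and $M_s/\Gamma_\chi^{3/2}=8/a_\chi$ gives Eq.~(\ref{nwa}).

The benchmark $q^*$ has $J=\frac12$ and couples to one chirality. Its widths are~\cite{baur}
\begin{equation}
\Gamma_{qg}=\frac{f^2\alpha_sM_*}3\ ,\qquad\Gamma_{q\gamma}=\frac{f^2\alpha\,e_q^2M_*}4\ ,\qquad\Gamma=\frac{f^2a_*M_*}4\ .
\end{equation}
The two partial widths are $f^2$ times those of the $J=\frac12$ string state with $\xi_q\to e_q$. Multiplying Eq.~(\ref{one}) by $f^4$ and inserting the total width gives Eq.~(\ref{star}).

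For the couplings we start from $(\alpha_s,\alpha_2,\alpha_Y)=(0.118,\,0.0338,\,0.01014)$ at $M_Z$. One-loop SM running to 6~TeV gives $(0.0761,\,0.03155,\,0.01063)$, so $a_*=0.1254$. The weak stack has $C_b=3/4$ for $Sp(1)$ and $C_b=1$ for $U(2)$, which give $a_L=0.1378$ and $0.1457$. In the minimal model the right-handed quarks have unit charge under a $U(1)$ whose coupling satisfies~\cite{hadron}
\begin{equation}
\frac1{4\alpha_b}+\frac1{6\alpha_s}=\frac1{\alpha_Y}\ .
\end{equation}
Hence $\alpha_b=0.0027$, $a_R=0.1169$ and $\rho=0.910+1.073=1.98$. Left-handed quarks alone give $\rho\ge0.1254/0.1457=0.86$. In the last row of Table~\ref{t2}, $a_\chi\le2\alpha_s$ and $\rho\ge1.647$. These ratios vary by less than 1\% between 5 and 8~TeV.

\section*{Appendix III}

This Appendix gives the estimate in the last column of Table~\ref{t2}. It involves approximations that the other results do not need.

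Let $N_*$ be the number of selected $\gamma+{\rm jet}$ events from the $f=1$ benchmark. A counting experiment cannot exclude fewer than about three signal events at 95\% CL. We therefore take $N_*=3$ at the CMS limit, namely 6.0~TeV with 138~fb$^{-1}$ at 13~TeV.

For the mass dependence we use Table~1 of Ref.~\cite{harris}, which lists the luminosity $L_5(M)$ needed to discover the same benchmark in dijets:
\begin{center}
\begin{tabular}{l|cc|ccccc}
&\multicolumn{2}{c|}{13 TeV}&\multicolumn{5}{c}{14 TeV}\\ \hline
$M$ (TeV)&5.5&6.2&5.9&6.6&7.0&7.5&8.0\\
$L_5$ (fb$^{-1}$)&\ 200\ &\ 1000\ &\ 200\ &\ 1000\ &\ 3000\ &\ 10000\ &\ 30000
\end{tabular}
\end{center}
We interpolate $\ln L_5$ linearly, which gives $L_5=630$~fb$^{-1}$ at the CMS limit. The criterion of Ref.~\cite{harris} is $S=25(1+B/S)$. The dijet ratio $B/S$ is expected to grow with mass, because the $qq$ luminosity falls more slowly than the $qg$ one. Treating the signal yield at luminosity $L_5(M)$ as constant should thus underestimate it at higher masses. With unchanged photon efficiency, 3000~fb$^{-1}$ then gives
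\begin{equation}
N_*(M)\simeq3\times\frac{630}{138}\times\frac{3000~{\rm fb}^{-1}}{L_5(M)}=\frac{4.1\times10^4~{\rm fb}^{-1}}{L_5(M)}\ .
\label{N}
\end{equation}
At $M=6.0\times14/13=6.46$~TeV this is 57 events. Direct scaling with the collider energy gives $3\,(3000/138)(13/14)^2=56$.

The Compton background follows from Eq.~(\ref{sq}) with $F_q=e_q$. Its even part in $z$ is
\begin{equation}
\frac{d\sigma_{\rm SM}}{dz}=\frac{\pi\alpha\,\alpha_s\,e_q^2}{6s}\left(\frac2{1-z^2}+\frac12\right).
\end{equation}
It has the same flavor weights as Eq.~(\ref{star}), so the parton distributions cancel in the ratio. For $|z|<z_0$,
\begin{equation}
\frac{dB}{d\ln M^2}=\frac{a_*}\pi\left(\frac{1.5}{z_0}+\frac12\right)N_*(M)=0.114\,N_*(M)\ .
\end{equation}
We count events with $|M/M_s-1|<0.08$ and assume that this window holds 70\% of the signal. Across the window we take $N_*\propto\exp(-20M/M_s)$, slightly steeper than Eq.~(\ref{N}). The integral over $\ln M^2$ then gives a factor $4\sinh(1.6)/20=0.475$. We allow for other backgrounds with the factor $\beta=2$ of Ref.~\cite{agnt}. The result is
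\begin{equation}
S=0.7\,K\,N_*\ ,\qquad B=0.11\,N_*\ .
\end{equation}
The conditions $S/\sqrt B\ge5$ and $S\ge10$ become
\begin{equation}
N_*\ge\max\left(\frac{5.6}{K^2}\ ,\ \frac{14.3}K\right).
\end{equation}
Solving Eq.~(\ref{N}) for $M$ gives the entries of Table~\ref{t2}. For example, the minimal model at 7.0~TeV has $S\simeq11$ and $B\simeq1.5$.

\end{document}
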